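\documentclass[oneside]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Sph}{\mathbb{S}}

\title{A criterion for a function space to have CW homotopy type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the space of maps from a connected CW complex $X$ of finite type to a simply connected finite complex $Y$ has CW homotopy type exactly when the homology of $X$, localised at the primes where $Y$ is non-trivial, vanishes in all large degrees. Thus Milnor's theorem on function spaces has a converse for each individual target of this kind. We also give a classification, up to looping, for all countable $X$. As an application, the weak equivalence of the Sullivan conjecture is a homotopy equivalence only when the group and the target share no prime. The proofs combine the Stasheff--Waner theorem on fibre sequences with the nilpotence and periodicity theorems and Miller's theorem.
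\end{abstract}

\tableofcontents

\section{Introduction}

This paper gives a necessary and sufficient condition for a space of maps into a finite complex to have the homotopy type of a CW complex. Spaces of CW homotopy type are the cofibrant objects of Cole's mixed model structure, \cite{C06}, so we call them $m$-cofibrant. Two theorems supply most of the $m$-cofibrant spaces met in practice. The first is Milnor's, \cite{M59}: $\Map(X,Y)$ is $m$-cofibrant if $X$ is a finite complex and $Y$ is a CW complex. The second says that the total space of a Hurewicz fibration over an $m$-cofibrant base is $m$-cofibrant exactly when the fibres are. It is due to Stasheff and Sch\"on, \cite{St63,Sc77}, and equivariantly to Waner and Ronan, \cite{W80,R26}. For countably infinite $X$, the space $\Map(X,Y)$ is the limit of a tower of fibrations, and these theorems apply at every stage. The problem is to decide whether their conclusion survives in the limit.

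Homotopy groups need not reveal the answer. By Miller's theorem, \cite{Mi84}, the based maps $\mathbb{R}P^\infty\to S^2$ form a weakly contractible space, yet we will see that this space is not contractible. Nor does the answer depend on $X$ alone:

\begin{example}
Kahn showed that $\Map(X,Y)$ is $m$-cofibrant if $X$ has finite $n$-skeleton and $\pi_jY=0$ for $j>n$, \cite[Theorem 1.1]{K84}. So $\Map(\mathbb{R}P^\infty,K(\Z/2,n))$ is $m$-cofibrant. An infinite domain can also be harmless for a finite target. For instance, $\Map(\mathbb{R}P^\infty,S^2\cup_3e^3)$ is $m$-cofibrant by Lemma \ref{sufficient} below, because the domain is acyclic at the only prime which the target sees.
\end{example}

For a connected CW complex $Y$ with universal cover $\tilde Y$, let $P(Y)$ be the set of primes $p$ with $\tilde H_*(\tilde Y;\Fp)\neq0$. Suppose that $Y$ is finite, simply connected and not contractible. Then $P(Y)$ is the set of all primes if $\tilde H_*(Y;\Q)\neq0$, and is finite and non-empty otherwise. Our main result says that, for such targets and for domains of finite type, localisation is the only way to get beyond Milnor's theorem:

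\begin{theorem}\label{introA}
Let $Y$ be a non-contractible simply connected finite complex and let $X$ be a connected CW complex of finite type. Then $\Map(X,Y)$ is $m$-cofibrant if and only if $H_n(X;\Z_{(P(Y))})=0$ for all sufficiently large $n$. In particular, if $X$ is simply connected and $\tilde H_*(Y;\Q)\neq0$, then $\Map(X,Y)$ is $m$-cofibrant if and only if $X$ is homotopy equivalent to a finite complex.
\end{theorem}

The closest earlier work is Smrekar's study of this problem, \cite{Sm07}. He proved a converse to Milnor's theorem in which the target varies: if $\pi_1X$ is finitely presented and $\Map(X,Y)$ is $m$-cofibrant for \emph{every} CW complex $Y$, then $X$ is finitely dominated. He also gave a nearly complete answer for simply connected targets of finite type with finitely many non-zero homotopy groups. For a fixed finite target, he treated localised domains such as $S^m[1/p]$, and domains for which phantom maps give an obstruction. As far as we know, the necessity in Theorem \ref{introA} is new even for $Y=S^2$.

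In Section \ref{towers}, we show that an $m$-cofibrant function space gives rise to many maps between finite complexes which \emph{annihilate} $Y$. These are maps which become null after applying the based function space functor $F(-,Y)$ and looping sufficiently often. Section \ref{nilpotence} contains the central step, a restriction on such maps:

\begin{theorem}\label{introB}
Let $Y$ be a connected finite-dimensional CW complex and let $p\in P(Y)$. A map of finite complexes which annihilates $Y$ is zero on reduced mod $p$ homology.
\end{theorem}

In Section \ref{converse}, we deduce Theorem \ref{introA}. We also prove a necessary condition, Theorem \ref{necessary}, which holds for all countable domains and all finite-dimensional targets.

In Section \ref{countable}, we remove the assumption that $X$ has finite type. Say that $Y$ has an \emph{eventual $H$-space exponent} at $p$ if the $p^e$-th power map of $\Omega^k(Y_{(p)})$ is null-homotopic for some $e$ and $k$.

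\begin{theorem}\label{introC}
Let $Y$ be a non-contractible simply connected finite complex, let $P=P(Y)$, and let $X$ be a connected countable CW complex. Then $\Omega^kF(X,Y)$ is $m$-cofibrant for some $k$ if and only if there is a finite set $E\subset P$ such that:
\begin{enumerate}
\item[(a)] for each $p\in E$, the space $Y$ has an eventual $H$-space exponent at $p$ and $H_*(X;\Fp)$ is finite;
\item[(b)] either $E=P$, or $H_*(X;\Z_{(P\setminus E)})$ is a finitely generated $\Z_{(P\setminus E)}$-module.
\end{enumerate}
\end{theorem}

The case $X=S^m[1/p]$ is Smrekar's theorem, \cite{Sm10}, which shows that exponents cannot be left out of the criterion. We do not address which finite complexes have such exponents. A complex with infinitely many non-zero rational homotopy groups has none, and for these targets no looping is needed when the domain is simply connected:

\begin{corollary}\label{introD}
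Let $Y$ be a simply connected finite complex with $\pi_*(Y)\otimes\Q$ infinite-dimensional, for example $S^2\vee S^2$. If $X$ is a simply connected countable CW complex, then $\Map(X,Y)$ is $m$-cofibrant if and only if $X$ is homotopy equivalent to a finite complex.
\end{corollary}

Section \ref{applications} gives applications to homotopy fixed points and gauge groups. The first concerns Miller's solution of the Sullivan conjecture:

\begin{corollary}\label{introE}
Let $G$ be a finite group and $Y$ a simply connected finite complex. The weak equivalence $Y\to\Map(BG,Y)$ is a homotopy equivalence if and only if $\tilde H_*(Y;\Fp)=0$ for every prime $p$ dividing $|G|$.
\end{corollary}

\textbf{Notations and Conventions}

We work with compactly generated weak Hausdorff spaces. We write $\Map(X,Y)$ and $F(X,Y)$ for the spaces of free and based maps, and $[X,Y]=\pi_0F(X,Y)$. Both function spaces are based at the constant map. CW complexes are based at a vertex, which subcomplexes are assumed to contain. A complex has finite type if it has finitely many cells in each dimension.

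For a non-empty set $R$ of primes, $\Z_{(R)}$ is the ring obtained from $\Z$ by inverting the primes outside $R$. We write $H_*$ for the direct sum of all homology groups, with integer coefficients unless stated otherwise. So finiteness conditions on $H_*$ include vanishing in large degrees. The sphere spectrum is $\Sph$, and a finite spectrum is called $p$-torsion if its homology is a $p$-group. We use the standard theory of localisation and completion of nilpotent spaces, as in \cite{MP12}.

\section{Function spaces of CW type produce annihilating maps}\label{towers}

We begin by stating the closure properties of $m$-cofibrant spaces that we need. Part (i) is contained in \cite[Theorems 2 and 3]{M59}. For part (ii), see \cite{St63,Sc77}, or take the group to be trivial in \cite[Theorem 7.6]{R26}.

\begin{theorem}\label{closure}
\begin{enumerate}
\item[(i)] If $K$ is a finite complex and $Y$ is a CW complex, then $\Map(K,Y)$ is $m$-cofibrant and $F(K,Y)$ has the based homotopy type of a CW complex. A space dominated by an $m$-cofibrant space is $m$-cofibrant.
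\item[(ii)] The total space of a Hurewicz fibration with $m$-cofibrant base is $m$-cofibrant if and only if every fibre is.
\end{enumerate}
\end{theorem}

Applying (ii) to a path fibration shows that loop spaces of $m$-cofibrant spaces are $m$-cofibrant.

\begin{definition}
Let $X$ and $Y$ be CW complexes. We say that $\Map(X,Y)$ is \emph{eventually $m$-cofibrant} if $\Omega^kF(X,Y)\cong F(X,\Omega^kY)$ is $m$-cofibrant for some $k\geq0$.
\end{definition}

This holds whenever the path component of the constant map in $\Map(X,Y)$ is $m$-cofibrant. Indeed, the loop space $\Map(X,\Omega Y)$ of that component is then $m$-cofibrant, and hence so is the fibre $F(X,\Omega Y)$ of the evaluation fibration over $\Omega Y$.

\begin{definition}
A based map $f:A\to B$ of finite complexes \emph{annihilates} $Y$ if there is an $N$ such that
\[
(1\wedge f)^*:[\Sigma^NW\wedge B,Y]\to[\Sigma^NW\wedge A,Y]
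\]
is trivial for every based CW complex $W$.
\end{definition}

If one value of $N$ works then so do all larger values. Therefore the condition depends only on the stable class of $f$, and it makes sense for maps of finite spectra. Annihilating maps are closed under suspension and desuspension, under composition on either side with arbitrary maps of finite spectra, and under smashing with finite spectra.

The next lemma is a form of the fact that a tower of fibrations of $m$-cofibrant spaces with $m$-cofibrant limit is essentially constant after looping. That fact is due to Smrekar, \cite{Sm07}, following Dydak and Geoghegan, \cite{DG86}. We give a direct proof of the version we use.

\begin{lemma}\label{tower}
Let $X$ be a countable CW complex and $Y$ a CW complex, and suppose that $\Map(X,Y)$ is eventually $m$-cofibrant. Then:
\begin{enumerate}
\item[(i)] $\Map(X/L,Y)$ is eventually $m$-cofibrant for every finite subcomplex $L$;
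\item[(ii)] there is a finite subcomplex $K$ such that every finite subcomplex $L\supset K$ lies in a finite subcomplex $L'$ for which the composite $L\to L'\to L'/K$ annihilates $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $Z=\Omega^kY$ with $F(X,Z)$ $m$-cofibrant. Restriction $F(X,Z)\to F(L,Z)$ is a Hurewicz fibration with fibre $F(X/L,Z)$. By Theorem \ref{closure}, its base is $m$-cofibrant and hence so is this fibre. This proves (i).

By Lemma \ref{neighbourhood}, there is a finite subcomplex $K$ such that $[W\wedge X/K,Z]\to[W\wedge X,Z]$ is trivial for all based CW complexes $W$. Given a finite $L\supset K$, the same lemma applied to $X/L$ gives a finite $L'\supset L$ such that $[W\wedge X/L',Z]\to[W\wedge X/L,Z]$ is trivial for all $W$. The triples $(X,L',K)$ and $(X,L,K)$ give a commutative diagram of based sets with exact rows:
\[
\begin{tikzcd}
{[\Sigma W\wedge X/K,Z]} \arrow{r} \arrow[equal]{d} & {[\Sigma W\wedge L'/K,Z]} \arrow{r} \arrow{d} & {[W\wedge X/L',Z]} \arrow{d} \\
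{[\Sigma W\wedge X/K,Z]} \arrow{r} & {[\Sigma W\wedge L/K,Z]} \arrow{r} & {[W\wedge X/L,Z]}
\end{tikzcd}
\]
Let $x\in[\Sigma W\wedge L'/K,Z]$. Since the right-hand vertical map is trivial, the restriction of $x$ to $\Sigma W\wedge L/K$ extends to some $y\in[\Sigma W\wedge X/K,Z]$. The pullback of $y$ to $\Sigma W\wedge X$ is trivial by the choice of $K$. Hence the pullback of $x$ to $\Sigma W\wedge L$ is trivial. So $L\to L'/K$ annihilates $Y$, with $N=k+1$.
\end{proof}

\section{Maps which annihilate a finite-dimensional complex are zero in homology}\label{nilpotence}

Fix a prime $p$ and let $K(n)$ be the Morava $K$-theories, with $K(0)=H\Q$ and $K(\infty)=H\Fp$. A non-zero $p$-local finite spectrum has type $n$ if $n$ is least with $K(n)_*V\neq0$. Spectra of every type exist, \cite{Mit85}, and those of positive type are exactly the non-zero $p$-torsion finite spectra. We use the following results of Hopkins and Smith, \cite[Theorems 3, 7 and 9]{HS98}, which rest on \cite{DHS88}:

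\begin{theorem}\label{HS}
\begin{enumerate}
\item[(i)] Let $\psi$ be a map from a finite spectrum to a $p$-local spectrum. If $K(m)_*\psi=0$ for all $0\leq m\leq\infty$, then some smash power of $\psi$ is null.
\item[(ii)] A non-zero thick subcategory of $p$-local finite spectra consists of $0$ and all spectra of type at least $n$, for some $n$.
\item[(iii)] If $U$ has type $n\geq1$, then there is a map $v:\Sigma^dU\to U$, with $d>0$, whose cofibre has type $n+1$.
\end{enumerate}
\end{theorem}

We also use three unstable results. They are due, in order, to Miller, \cite[Theorem A]{Mi84}, to McGibbon and Neisendorfer, \cite[Theorem 1]{MN84}, and to McGibbon, \cite{Mc97}:

\begin{theorem}\label{unstable}
\begin{enumerate}
\item[(i)] If $G$ is a finite group and $Y$ is a finite-dimensional CW complex, then $F(BG,Y)$ is weakly contractible.
\item[(ii)] If $Y$ is simply connected and $\tilde H_*(Y;\Fp)$ is non-zero but vanishes in all large degrees, then $\pi_jY$ contains an element of order $p$ for infinitely many $j$.
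\item[(iii)] If $Z$ is a connected infinite loop space with torsion fundamental group, then the $p$-completion of its $B\Z/p$-nullification is weakly contractible. In particular, if $Z$ is also $p$-complete and $F(B\Z/p,Z)$ is weakly contractible, then $Z$ is weakly contractible.
\end{enumerate}
\end{theorem}

Let $Y$ be a based space and $V$ a finite spectrum. Choose a finite complex $V'$ with $\Sigma^\infty V'\simeq\Sigma^aV$, and put $\pi_j(Y;V)=[\Sigma^{j-a}V',Y]$ for $j\geq a+2$. By the Freudenthal suspension theorem, any finite collection of finite spectra, maps and homotopies can be realised by spaces after enough suspensions. So, provided we disregard finitely many values of $j$, these groups are independent of the choices, are contravariant in $V$, and take cofibre sequences to long exact sequences.

Call $V$ \emph{negligible} for $Y$ if $\pi_j(Y;V)=0$ for all large $j$. The negligible spectra form a thick subcategory of finite spectra.

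\begin{lemma}\label{produces}
Suppose that a map $f:A\to B$ of finite spectra annihilates $Y$ and is non-zero on mod $p$ homology. Then some non-zero $p$-torsion finite spectrum is negligible for $Y$.
\end{lemma}

\begin{proof}
Write $D$ for Spanier--Whitehead duality, and let $g$ be the composite of $1\wedge f:DB\wedge A\to DB\wedge B$ with the evaluation map to $\Sph$. Then $g$ annihilates $Y$. On mod $p$ homology, $g$ sends $\xi\otimes a$ to $\langle\xi,f_*a\rangle$, so it is surjective. Form the cofibre sequence
\[
DB\wedge A\xrightarrow{g}\Sph\xrightarrow{\phi}C.
\]
Then $\phi$ is zero on mod $p$ homology. For every finite spectrum $U$, the map $g\wedge1_U$ annihilates $Y$, so exactness shows that
\begin{equation}\label{onto}
(\phi\wedge1_U)^*:\pi_j(Y;C\wedge U)\to\pi_j(Y;U)\quad\text{is surjective for all large } j.
\end{equation}

Choose $n\geq1$ so that the dimensions of the cells of $\Sph$ and $C$ lie in an interval of length less than $2(p^n-1)$. For $n\leq m<\infty$, the Atiyah--Hirzebruch spectral sequence then identifies $K(m)_*\phi$ with $K(m)_*\otimes H_*(\phi;\Fp)$. Hence $K(m)_*\phi=0$ for $n\leq m\leq\infty$.

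Let $V$ be a $p$-torsion finite spectrum of type $n$, and let $\eta:\Sph\to V\wedge DV$ be the unit of its endomorphism ring. Consider $\phi\wedge\eta:\Sph\to C\wedge V\wedge DV$. It is zero on $K(m)_*$ for $m\geq n$, since it factors through $\phi$. It is zero on $K(m)_*$ for $m<n$, since its target is acyclic. By Theorem \ref{HS}(i), $(\phi\wedge\eta)^{\wedge r}$ is null for some $r$. Composing with the multiplication of $V\wedge DV$ shows that $\phi^{\wedge r}\wedge\eta$ is null. So its adjoint $\phi^{\wedge r}\wedge1_V:V\to C^{\wedge r}\wedge V$ is null.

On the other hand, $\phi^{\wedge r}\wedge1_V$ is a composite of $r$ maps of the form $\phi\wedge1_U$. By (\ref{onto}), it induces a surjection onto $\pi_j(Y;V)$ for all large $j$. Therefore $V$ is negligible.
\end{proof}

The next proof borrows an observation which underlies the telescopic functors of Bousfield and Kuhn, \cite{B94,Ku08}: a function space on which a periodic self-map acts invertibly is an infinite loop space. For related non-triviality results in periodic homotopy, see \cite{BHM21}.

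\begin{lemma}\label{none}
Let $Y$ be a connected finite-dimensional CW complex and let $p\in P(Y)$. Then no non-zero $p$-torsion finite spectrum is negligible for $Y$.
\end{lemma}

\begin{proof}
Suppose otherwise. By Theorem \ref{HS}(ii), there is an $n\geq1$ such that a non-zero $p$-torsion finite spectrum is negligible exactly when it has type at least $n$.

If $n=1$, then $\Sph/p$ is negligible, so multiplication by $p$ is injective on $\pi_jY$ for all large $j$. This contradicts Theorem \ref{unstable}(ii), applied to the universal cover of $Y$.

So $n\geq2$. Choose $U$ of type $n-1$ and a map $v:\Sigma^dU\to U$ as in Theorem \ref{HS}(iii). The cofibre of $v$ is negligible. After suspending enough times, we may therefore assume that:
\begin{itemize}
\item $U$ is a finite complex and a double suspension, and its identity map has order $p^e$ in $[U,U]$;
\item $v$ is the double suspension of a map of spaces;
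\item $v^*:[\Sigma^jU,Y]\to[\Sigma^{j+d}U,Y]$ is an isomorphism for all $j\geq0$.
\end{itemize}
Then $v^*:F(U,Y)\to\Omega^dF(U,Y)$ is a weak equivalence. Since $d>0$, the identity component $Z$ of $F(U,Y)$ has the weak homotopy type of a connected infinite loop space. Its homotopy groups are killed by $p^e$, so it is $p$-complete and has torsion fundamental group. Moreover,
\[
F(B\Z/p,Z)\cong F(U,F(B\Z/p,Y))
\]
is weakly contractible by Theorem \ref{unstable}(i). So $Z$ is weakly contractible by Theorem \ref{unstable}(iii). Thus $U$ is negligible and has type $n-1$, a contradiction.
\end{proof}

Lemmas \ref{produces} and \ref{none} together give Theorem \ref{introB}:

\begin{theorem}\label{key}
Let $Y$ be a connected finite-dimensional CW complex and let $p\in P(Y)$. Every map of finite spectra which annihilates $Y$ is zero on mod $p$ homology. \qed
\end{theorem}

\section{A converse to Milnor's theorem}\label{converse}

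The necessary condition holds in considerable generality. It will matter later that the subcomplex $K$ below does not depend on the prime.

\begin{theorem}\label{necessary}
Let $X$ be a countable CW complex and $Y$ a connected finite-dimensional CW complex. If $\Map(X,Y)$ is eventually $m$-cofibrant, then there is a finite subcomplex $K\subset X$ such that $H_*(K;\Fp)\to H_*(X;\Fp)$ is surjective for every $p\in P(Y)$.
\end{theorem}

\begin{proof}
Take $K$ as in Lemma \ref{tower}(ii), and let $p\in P(Y)$. Any class $x\in\tilde H_*(X;\Fp)$ comes from some finite subcomplex $L\supset K$. For a suitable $L'$, the map $L\to L'/K$ annihilates $Y$, and so it is zero on reduced mod $p$ homology by Theorem \ref{key}. Hence $x$ maps to zero in $\tilde H_*(X/K;\Fp)$, and so $x$ comes from $K$.
\end{proof}

For sufficiency, we replace the skeleta of $X$ by the stages of a homology decomposition. No assumption on $\pi_1X$ is required.

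\begin{lemma}\label{sufficient}
Let $R$ be a non-empty set of primes and let $Y$ be a simply connected CW complex whose homotopy groups are $\Z_{(R)}$-modules. Let $X$ be a connected CW complex of finite type with $H_n(X;\Z_{(R)})=0$ for all large $n$. Then $\Map(X,Y)$ is $m$-cofibrant.
\end{lemma}

\begin{proof}
For $n\geq2$, the cellular $(n+1)$-cycles of $X$ form a direct summand of the chain group $C_{n+1}(X)$. Choose a basis of a complementary summand. The Hurewicz map $\pi_{n+1}(X^{(n+1)},X^{(n)})\to C_{n+1}(X)$ is surjective, so each basis element is represented by a map $(D^{n+1},S^n)\to(X^{(n+1)},X^{(n)})$. Attach cells to $X^{(n)}$ along the boundaries of these maps. We obtain a finite complex $A_n$ and a factorisation $X^{(n)}\to A_n\to X^{(n+1)}$ of the inclusion. By construction, $H_j(A_n)\to H_j(X)$ is an isomorphism for $j\leq n$, and $H_j(A_n)=0$ for $j>n$.

Choose $N\geq2$ with $H_n(X;\Z_{(R)})=0$ for $n>N$. Then each map in $A_N\to A_{N+1}\to\cdots$ is an isomorphism on $H_*(-;\Z_{(R)})$. This sequence is interleaved with the skeleta, so its telescope $T$ is homotopy equivalent to $X$. Let $T_n\subset T$ be the finite telescope ending at $A_n$.

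Each restriction $\Map(T_{n+1},Y)\to\Map(T_n,Y)$ is a Hurewicz fibration. It is a weak equivalence, since $Y$ is simply connected and $R$-local. Its source and target are $m$-cofibrant, so it is a homotopy equivalence. Hurewicz fibrations which are homotopy equivalences are characterised by the right lifting property with respect to Hurewicz cofibrations, so they are closed under limits of towers. Therefore $\Map(T,Y)\to\Map(A_N,Y)$ is a homotopy equivalence, and the result follows from Theorem \ref{closure}(i).
\end{proof}

We can now prove a sharper form of Theorem \ref{introA}:

\begin{theorem}\label{main}
Let $Y$ be a non-contractible simply connected finite complex, let $P=P(Y)$, and let $X$ be a connected CW complex of finite type. The following are equivalent:
\begin{enumerate}
\item[(i)] $\Map(X,Y)$ is $m$-cofibrant;
\item[(ii)] the path component of the constant map in $\Map(X,Y)$ is $m$-cofibrant;
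\item[(iii)] $\Map(X,Y)$ is eventually $m$-cofibrant;
\item[(iv)] $H_n(X;\Z_{(P)})=0$ for all sufficiently large $n$.
\end{enumerate}
If $X$ is simply connected and $\tilde H_*(Y;\Q)\neq0$, then these conditions hold exactly when $X$ is homotopy equivalent to a finite complex.
\end{theorem}

\begin{proof}
Path components of $m$-cofibrant spaces are $m$-cofibrant, so (i) implies (ii). We saw in Section \ref{towers} that (ii) implies (iii).

Assume (iii), and take $K$ as in Theorem \ref{necessary}. For $n>\dim K$, we have $H_n(X)\otimes\Fp=0$ for all $p\in P$. Since $H_n(X)$ is finitely generated and $P$ is non-empty, $H_n(X)$ is finite of order prime to $P$. This is (iv).

The homotopy groups of $Y$ are $\Z_{(P)}$-modules: either $P$ contains every prime, or they are finite groups whose orders involve only primes in $P$. So (iv) implies (i) by Lemma \ref{sufficient}.

Finally, if $\tilde H_*(Y;\Q)\neq0$ then $\Z_{(P)}=\Z$, and a simply connected complex with finitely generated homology is homotopy equivalent to a finite complex.
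\end{proof}

\section{Countable domains and $H$-space exponents}\label{countable}

Throughout this section, $Y$ is a non-contractible simply connected finite complex, $P=P(Y)$, and $X$ is a connected countable CW complex. Theorem \ref{necessary} leaves open the possibility that $H_*(X)$ contains groups such as $\Z[1/p]$ or $\Z/p^\infty$. The next two lemmas show that this forces an exponent on $Y$.

\begin{lemma}\label{exponent}
If some non-zero map $\Sph\to\Sph/p^t$ annihilates $Y$, then $Y$ has an eventual $H$-space exponent at $p$.
\end{lemma}

\begin{proof}
We have $\pi_0(\Sph/p^t)=\Z/p^t$. After precomposing with a self-map of $\Sph$, we may assume that the map is $p^{t-1}$ times the inclusion of the bottom cell. Choose $N\geq2$ so that the corresponding map $S^N\to S^N\cup_{p^t}e^{N+1}$ induces zero on $[W\wedge-,Y]$ for all based CW complexes $W$. Write $G(W)=[\Sigma^NW,Y]$.

An element $x\in G(W)$ with $p^tx=0$ extends over $W\wedge(S^N\cup_{p^t}e^{N+1})$, so $p^{t-1}x=0$. Thus no $G(W)$ has an element of order $p^t$. It follows that every element of $p$-power order in any $G(W)$ is killed by $p^t$.

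For each $l$, the group $G(\Sigma^2W)/p^l$ embeds in $G(W\wedge(S^1\cup_{p^l}e^2))$ by the Puppe sequence. Hence
\begin{equation}\label{divisible}
p^tG(\Sigma^2W)\subset p^lG(\Sigma^2W)\quad\text{for all $l$ and all $W$.}
\end{equation}
Taking $W$ to be a sphere, we see that the finitely generated group $\pi_jY$ is finite for $j\geq N+2$. So the identity component of $\Omega^{N+2}Y$ is the product of its localisations at the various primes. Let $Z$ be a CW model of its localisation at $p$.

The group $[Z,Z]$ is a direct factor of $G(\Sigma^2Z)$. It is an inverse limit of finite $p$-groups, by the Postnikov tower of $Z$; the $\lim^1$ term vanishes because the groups involved are finite. In such a group, only zero is divisible by every power of $p$. So (\ref{divisible}) gives $p^t\cdot1_Z=0$. Therefore the $p^t$-th power map of $\Omega Z\simeq\Omega^{N+3}(Y_{(p)})$ is null-homotopic.
\end{proof}

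\begin{lemma}\label{notfg}
Suppose that $\Map(X,Y)$ is eventually $m$-cofibrant and that $p\in P$. If $H_*(X;\Z_{(p)})$ is not a finitely generated $\Z_{(p)}$-module, then $Y$ has an eventual $H$-space exponent at $p$.
\end{lemma}

\begin{proof}
Take $K$ as in Lemma \ref{tower}(ii), and put $A=H_*(X;\Z_{(p)})$. By Theorem \ref{necessary}, $H_*(X;\Fp)$ is finite, and so $A/pA$ is finite. Hence there is a finitely generated graded submodule $A_0$, containing the image of $H_*(K)$, with $A=A_0+pA$. The quotient $A/A_0$ is non-zero and divisible, so in some degree $m$ it surjects onto $\Z/p^\infty$. This gives a surjection $H_m(X)\to\Z/p^\infty$ which vanishes on the image of $H_m(K)$. Since $\Z/p^\infty$ is injective, the surjection factors through a homomorphism $\chi:H_m(X/K)\to\Z/p^\infty$. We regard $\chi$ as a class in $H^m(X/K;\Z/p^\infty)$.

Let $M$ be the colimit of the Moore spectra $\Sph/p^t$. Then $\pi_0M=\Z/p^\infty$, and the fibre $M'$ of $M\to H\Z/p^\infty$ has finite $p$-groups as its homotopy groups. The obstruction to lifting $\chi$ to a stable map $X/K\to\Sigma^mM$ lies in the reduced $M'$-cohomology of $X/K$ in degree $m+1$. As $H_*(X/K;\Fp)$ is finite, the Postnikov tower of $M'$ shows that this group is a finite $p$-group. So some multiple $p^c\chi$ lifts to a stable map $u:X/K\to\Sigma^mM$. Since $\Z/p^\infty$ is divisible, the composite $X\to X/K\to\Sigma^mM$ is still surjective on $H_m$.

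The cokernel of the stable Hurewicz map $\pi^s_m(X)\to H_m(X)$ is killed by a positive integer, by the Atiyah--Hirzebruch spectral sequence and the finiteness of the positive stable stems. So there is a stable map $\alpha:\Sigma^m\Sph\to X$ whose image in $H_m(\Sigma^mM)=\Z/p^\infty$ is non-zero. It factors through a finite subcomplex $L\supset K$. Choose $L'$ so that $L\to L'/K$ annihilates $Y$. Since $L'/K$ is finite, the restriction of $u$ to it factors through some $\Sigma^m\Sph/p^t$. The composite
\[
\Sigma^m\Sph\to L\to L'/K\to\Sigma^m\Sph/p^t
\]
annihilates $Y$ and is non-zero on $H_m$. Now apply Lemma \ref{exponent}.
\end{proof}

When $P$ is infinite, we must also control all the primes at once.

\begin{lemma}\label{almostall}
Suppose that $\Map(X,Y)$ is eventually $m$-cofibrant and that $P$ is the set of all primes. Then there is a finite subcomplex $K$ such that the cokernel of $H_*(K)\to H_*(X)$ is a torsion group involving only finitely many primes.
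\end{lemma}

\begin{proof}
Take $K$ as in Theorem \ref{necessary}. For almost all $p$, the group $H_*(K)$ has no $p$-torsion, so $H_*(K;\Fp)=H_*(K)\otimes\Fp$. For such $p$, the surjectivity of $H_*(K;\Fp)\to H_*(X;\Fp)$ and the universal coefficient sequence have two consequences: $H_*(X)$ has no $p$-torsion, and $H_*(K)\to H_*(X)\otimes\Fp$ is surjective.

For a finite subcomplex $L$, let $B_L$ be the cokernel of $H_*(L)\to H_*(X)$. The second consequence says that $B_K\otimes\Fp=0$ for almost all $p$. By Lemma \ref{tower}(i), the first consequence also applies to $X/L$. Since $B_L$ embeds in $\tilde H_*(X/L)$, each $B_L$ has $p$-torsion for only finitely many $p$.

It remains to show that $B_K$ is torsion. If it has an element of infinite order, choose a finite $L\supset K$ carrying that element. The kernel $J$ of the surjection $B_K\to B_L$ is then finitely generated and infinite. But the outer terms of the exact sequence
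\[
\operatorname{Tor}(B_L,\Fp)\to J\otimes\Fp\to B_K\otimes\Fp
\]
vanish for almost all $p$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{introC}]
($\implies$) Let $E$ be the set of $p\in P$ for which $H_*(X;\Z_{(p)})$ is not finitely generated over $\Z_{(p)}$. Condition (a) holds by Theorem \ref{necessary} and Lemma \ref{notfg}.

If $P$ is finite, then $E$ is finite. In that case (b) holds because a module over a semilocal ring is finitely generated if its localisations at the maximal ideals are. Otherwise $P$ is the set of all primes. Let $B$ be the cokernel in Lemma \ref{almostall}, and let $E_0$ be the finite set of primes which it involves. Then $E\subset E_0$. For $p\in E_0\setminus E$, the module $B_{(p)}$ is finitely generated and torsion, hence finite. So $B\otimes\Z_{(P\setminus E)}$ is finite, and (b) follows.

($\impliedby$) Put $R=P\setminus E$. For large $k$, let $Z$ be a CW model of the identity component of $\Omega^kY$. By Theorem \ref{closure}(i), it suffices to show that $F(\Sigma X,Z)$ is $m$-cofibrant.

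We first split $Z$ as a product $Z'\times Z''$ of $H$-spaces, up to homotopy. If $E$ is empty, take $Z'=*$ and $Z''=Z$. If $E$ is non-empty, then the existence of an exponent shows that $\pi_jY$ is finite for large $j$. So $Z$ is the product of its localisations, and we let $Z'$ and $Z''$ be the products of the factors at the primes in $E$ and in $R$. In either case, $Z''$ is $R$-local, and is contractible if $R$ is empty. Therefore $F(\Sigma X,Z'')$ is $m$-cofibrant, by (b) and Lemma \ref{local}.

By (a), for large $k$ there is an integer $n$, with all its prime factors in $E$, such that the $n$-th power map of $\Omega Z'$ is null-homotopic. Let $M=S^1\cup_ne^2$. The fibre sequence
\[
F(M,Z')\to\Omega Z'\xrightarrow{n}\Omega Z'
\]
shows that $\Omega Z'$ is a based homotopy retract of $F(M,Z')$. Hence $F(\Sigma X,Z')$ is dominated by $F(X\wedge M,Z')$. The complex $X\wedge M$ is simply connected, and its reduced homology is finite by (a). So it is homotopy equivalent to a finite complex, and $F(\Sigma X,Z')$ is $m$-cofibrant by Theorem \ref{closure}(i). Therefore $F(\Sigma X,Z)\simeq F(\Sigma X,Z')\times F(\Sigma X,Z'')$ is $m$-cofibrant.
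\end{proof}

\begin{proof}[Proof of Corollary \ref{introD}]
Here $P$ is the set of all primes. Since $\pi_jY$ is infinite for infinitely many $j$, the space $Y$ has no eventual $H$-space exponent at any prime. If $\Map(X,Y)$ is $m$-cofibrant, then Theorem \ref{introC} applies with $E$ empty, so $H_*(X)$ is finitely generated. As $X$ is simply connected, it is homotopy equivalent to a finite complex. The converse is Milnor's theorem.
\end{proof}

\section{Applications to homotopy fixed points and gauge groups}\label{applications}

If $G$ is a compact Lie group, then $BG$ has a model of finite type. If $G$ has an element of order $p$, then $H^*(BG;\Fp)$ is non-zero in infinitely many degrees, since its Krull dimension is the $p$-rank of $G$, \cite{Q71}.

\begin{proof}[Proof of Corollary \ref{introE}]
We may assume that $Y$ is not contractible. The inclusion of constant maps $Y\to\Map(BG,Y)$ is a weak equivalence by Theorem \ref{unstable}(i). So it is a homotopy equivalence exactly when $\Map(BG,Y)$ is $m$-cofibrant. If no prime in $P=P(Y)$ divides $|G|$, then $\tilde H_*(BG;\Z_{(P)})=0$. If some prime in $P$ divides $|G|$, then $H_n(BG;\Z_{(P)})\neq0$ for infinitely many $n$. Theorem \ref{main} now gives the result.
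\end{proof}

In the second case, part (iii) of Theorem \ref{main} gives more: the space $F(BG,Y)$ is weakly contractible, but none of its iterated loop spaces is contractible.

Following \cite{R26}, call a $G$-space $mG$-cofibrant if it has the $G$-homotopy type of a $G$-CW complex. Waner's theorem keeps us inside this class when we pass to fibres. The next result shows that passing to $\Map(EG,-)$ does not.

\begin{corollary}
Let $G$ be a non-trivial compact Lie group acting trivially on a simply connected finite complex $Y$ with $\tilde H_*(Y;\Q)\neq0$. Then $\Map(EG,Y)$ is not $mG$-cofibrant.
\end{corollary}

\begin{proof}
The $G$-fixed points of an $mG$-cofibrant space are $m$-cofibrant. Here the fixed point space is $\Map(BG,Y)$, which is not $m$-cofibrant by Theorem \ref{main}.
\end{proof}

Since we are allowed to loop, our results also cover some infinite-dimensional targets:

\begin{corollary}
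Let $H$ be a compact connected non-abelian Lie group and let $X$ be a connected CW complex of finite type. The following are equivalent:
\begin{enumerate}
\item[(i)] $\Map(X,BH)$ is $m$-cofibrant;
\item[(ii)] the gauge group $\Map(X,H)$ of the trivial bundle is $m$-cofibrant;
\item[(iii)] $H_n(X)=0$ for all sufficiently large $n$.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $\Omega\Map(X,BH)\simeq\Map(X,H)$, (i) implies (ii). The universal cover of $H$ has non-zero third rational homology and is homotopy equivalent to a finite complex, so $P(H)$ is the set of all primes. Therefore (ii) implies (iii), by Theorem \ref{necessary} and the finite generation of each $H_n(X)$. Finally, $BH$ is simply connected, so (iii) implies (i) by Lemma \ref{sufficient}.
\end{proof}

\section{Appendix on the topology of function spaces}

\begin{lemma}\label{neighbourhood}
Let $X$ be a countable CW complex and $Z$ a based space, and suppose that $F(X,Z)$ is $m$-cofibrant. Then there is a finite subcomplex $K$ such that $[W\wedge X/K,Z]\to[W\wedge X,Z]$ is trivial for every based CW complex $W$.
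\end{lemma}

\begin{proof}
Choose a homotopy equivalence from $F(X,Z)$ to a CW complex. Pulling back a contractible open neighbourhood gives an open neighbourhood $U$ of the constant map whose inclusion into $F(X,Z)$ is null-homotopic.

Write $X$ as the union of finite subcomplexes $K_1\subset K_2\subset\cdots$. We claim that $F(X/K_i,Z)\subset U$ for some $i$. If not, choose $g_i\in F(X/K_i,Z)\setminus U$ for each $i$, and let $g_\infty$ be the constant map. The function $(i,x)\mapsto g_i(x)$ on $(\mathbb{N}\cup\{\infty\})\times X$ is continuous, because it is continuous on each $(\mathbb{N}\cup\{\infty\})\times K_j$. So $g_i$ converges to $g_\infty\in U$, a contradiction.

For such an $i$, any based map $W\to F(X/K_i,Z)$ becomes freely null-homotopic in $F(X,Z)$. A freely null-homotopic based map out of a CW complex is based null-homotopic, since the fundamental group of the target fixes the class of the constant map. So we may take $K=K_i$.
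\end{proof}

The last lemma is a special case of Smrekar's result that localising the domain does not change the homotopy type of a function space with local target, \cite{Sm07}. We include a proof.

\begin{lemma}\label{local}
Let $R$ be a non-empty set of primes and let $Z$ be a connected CW complex which is an $R$-local $H$-space. If $A$ is a simply connected CW complex and $H_*(A;\Z_{(R)})$ is finitely generated over $\Z_{(R)}$, then $F(A,Z)$ is $m$-cofibrant.
\end{lemma}

\begin{proof}
Take all homology with coefficients in $\Z_{(R)}$. We construct maps $K_n\to A$, with $K_n$ a simply connected finite complex of dimension at most $n$, such that $H_j(A,K_n)=0$ for $j\leq n$. Start with $K_1=*$. By the relative Hurewicz theorem for the localised spaces, $\pi_{n+1}(A,K_n)\otimes\Z_{(R)}\cong H_{n+1}(A,K_n)$. This module is finitely generated, and we form $K_{n+1}$ by attaching cells along a finite generating set.

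Once $H_j(A)=0$ for all $j>n$, the only non-zero relative homology group is $H_{n+1}(A,K_n)$. It embeds in $H_n(K_n)$, so it is free. Attaching cells along a basis then gives a finite complex $K$ and a homology isomorphism $K\to A$.

For each prime $q\notin R$, the $q$-th power map of $Z$ is a based homotopy equivalence. So for an arbitrary space $T$, the identity component of $\Map(T,Z)$ is an $H$-space with $R$-local homotopy groups. It follows that
\[
[A,\Map(T,Z)]\to[K,\Map(T,Z)]
\]
is a bijection. By adjunction, $F(A,Z)\to F(K,Z)$ induces a bijection on free homotopy classes of maps from every space $T$. Hence it is a homotopy equivalence, and $F(K,Z)$ is $m$-cofibrant by Theorem \ref{closure}(i).
\end{proof}

\end{document}
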